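# The birth of the directed core

Claude

*Autonomous unpublished manuscript*

## Abstract

The strong components of a random digraph become large in the window $p=(1+\mu n^{-1/3})/n$. Goldschmidt and Stephenson proved that they have a scaling limit there. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner computed the limiting probabilities of several families with at most one complex component. We determine the whole limit law explicitly, and we follow it in time.

The key object is the *core*, which consists of the cycles and the paths between them. Its size, divided by $n^{1/3}$, has the limiting density $\frac12e^{-\mu x}I_0(x^{3/2})Q(x,\mu)$. Here $I_0$ is a Bessel function and $Q$ is the density of the maximum of a Brownian motion with parabolic drift. Given its size, the core is produced by an elementary random construction. This gives the joint law of the sizes and shapes of all strong components and of the paths joining them.

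We then analyse the random directed multigraph process, as Janson, Knuth, Łuczak and Pittel asked in 1993. The core converges to a Markov process, and its successive excesses converge to an explicit Markov chain. The number of complex components born during the entire evolution has a limit law. In particular, the probability that two complex components never coexist tends to a constant in $(0,1)$.

## 1. Introduction

A random digraph on $n$ vertices acquires its first large strongly connected (*strong*) components when it has about $n$ edges. For undirected graphs, the corresponding moment is understood in detail: every configuration of components has an explicit limiting probability, and one knows how components appear and merge. This paper gives such a description for digraphs.

### 1.1. Historical background

The *excess* of a graph or digraph is its number of edges minus its number of vertices. A component is *complex* if its excess is positive. Janson, Knuth, Łuczak and Pittel [JKLP93] found the limiting probability of each configuration of complex components in a critical random graph. They also proved that an evolving graph never has two complex components with probability tending to $5\pi/18$; see also [Jan93]. Aldous [Ald97] encoded the component sizes by the process $W_t+\mu t-t^2/2$, where $W$ is a standard Brownian motion. Addario-Berry, Broutin and Goldschmidt [ABG10] described the limiting components by cubic kernels with Dirichlet edge lengths.

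For digraphs, Karp [Kar90] and Łuczak [Łu90a] located the transition at $p=1/n$. Łuczak and Seierstad [ŁS09] found the critical window, and Coulson [Cou22] bounded the tails of the largest strong component. Goldschmidt and Stephenson [GS23] proved that for fixed $\mu$ the strong components, rescaled by $n^{-1/3}$, converge in distribution. Their limit is built by identifying points in continuum random trees.

Our starting point is the paper [DPRRW]. It uses Airy integrals to express the probabilities that a digraph is acyclic, that it is *elementary* (has no complex strong component), and that it has one complex component of a given kind. Each further complex component leads there to more involved integrals. Its authors noticed that the acyclicity probability is proportional to $Q(0,\mu)$, where $Q(x,\mu)$ is a density computed by Knessl [Kne00] for a reflected Brownian motion. They suggested that a link with Brownian motion lies behind this.

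All these results on digraphs concern a single value of $p$. The analysis of the directed *process* was singled out at the end of [JKLP93] as the most important related problem.

### 1.2. The method

We use Robinson's generating functions [Rob73, Ges96] and the estimates of [DPRRW] for the deformed exponential. The new step is to prescribe the core instead of the strong components. The core has been used to count strong digraphs [PW13] and to study the giant strong component [PP16].

We show that the rest of the digraph interacts with the core only through its number of vertices, and that it contributes a single quotient of deformed exponentials. One contour integral then handles all configurations at once. The core is also suited to dynamics, because earlier cores can be computed from the present one and the arrival times of its edges.

### 1.3. Our results

Let
$$R_\mu=\max_{t\ge0}\,\big(W_t+\mu t-t^2/2\big).$$
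The *kernel* of the core is obtained by discarding its isolated cycles and suppressing its vertices of total degree two. We prove that, for every cubic kernel $K$ of excess $r$,
$$\mathbb P(\text{the kernel is isomorphic to }K)\longrightarrow
\frac{\mathbb E\big[R_\mu^{3r}e^{-\mu R_\mu}\big]}{2\,(3r)!\,|\mathrm{Aut}\,K|}. \tag{1.1}$$
These limits sum to one. The kernel records all complex components and all paths between cycles, so (1.1) gives the limiting probability of every configuration of them. Theorem 5.2 adds all the lengths, and so makes the limit of [GS23] explicit.

Here are two consequences.

- At $p=1/n$, the probability that no directed walk meets two different cycles tends to exactly $1/2$.
- The limit $L_1$ of the rescaled size of the largest strong component satisfies
$$-\log\mathbb P(L_1>x)\sim\big(\sqrt{32/27}-1\big)x^{3/2}.$$

For the process, we prove convergence to a Markov process (Theorem 6.1) and find the law of the successive excesses (Theorem 6.3). We also prove the directed counterpart of the $5\pi/18$ theorem (Theorem 6.7). The constant that replaces $5\pi/18$ is given by a convergent series; we have no closed form for it.

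**Structure of the paper.** Section 2 defines the model and the core. Section 3 contains the exact results, and Section 4 estimates the resulting contour integral. Section 5 treats a fixed time and Section 6 the evolution. Section 7 transfers the results to simple digraphs, and Section 8 lists open problems.

## 2. Models, cores and kernels

### 2.1. The model

Each ordered pair $(u,v)\in[n]^2$, including $u=v$, carries an independent Poisson process of rate 1. Each point of this process is an edge $u\to v$. Let $D_n(p)$ be the multidigraph formed by the edges that have arrived by time $p$.

For fixed $p$ this is the model $\mathbb{MD}(n,p)$ of [DPRRW]. In order of arrival, the edges are independent and uniform in $[n]^2$, which is the process of [JKLP93]. We write
$$p(\mu)=(1+\mu n^{-1/3})/n .$$

If $D$ has $m$ edges, with multiplicities $m_{uv}$, its *weight* is $w_p(D)=p^m/\prod m_{uv}!$. Equivalently, each version of $D$ with labelled edges has weight $p^m/m!$. We have $\mathbb P(D_n(p)=D)=e^{-n^2p}w_p(D)$.

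A vertex has *type* $(i,j)$ if its in-degree is $i$ and its out-degree is $j$. All paths, walks and cycles are directed.

### 2.2. The core

**Definition 2.1.** A *dicore* is a multidigraph, possibly empty, in which all in-degrees and out-degrees are positive. The *core* $C(D)$ is the union of all dicores contained in $D$. Its number of vertices is denoted by $|C(D)|$.

**Lemma 2.2.**

(a) The core is the subdigraph induced by the vertices that can be reached from a cycle and can reach a cycle. In particular, it contains every strong component that has an edge.

(b) If $D'\subseteq D$, then $C(D')=C(D'\cap C(D))$. The excess of $C(D')$ is at most that of $C(D)$. Equality holds if and only if $C(D)$ is obtained from $C(D')$ by adding isolated cycles.

(c) Let $H$ be a dicore with vertex set $S$, and let $E$ be a collection of further edges. The vertex set of $C(H+E)$ depends on $H$ only through $S$.

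*Proof.* (a) In a dicore one can walk forwards and backwards forever, and so meet a cycle in both directions. Conversely, the vertices with both properties induce a dicore.

(b) The dicore $C(D')$ lies in $C(D)$, which gives the first claim. The excess of a dicore equals both $\sum_v(\deg^+v-1)$ and $\sum_v(\deg^-v-1)$, so it is monotone. It stays the same exactly when the old vertices keep their degrees and the new ones have type $(1,1)$.

(c) A vertex can be reached from a cycle of $H+E$ if and only if it can be reached, using edges of $E$ only, from $S$ or from a cycle of $E$. The same holds in the other direction. Now apply (a). ∎

### 2.3. Kernels and metric cores

The *kernel* $\ker H$ of a dicore $H$ is obtained by deleting its isolated cycles and suppressing its remaining vertices of type $(1,1)$. It has the same excess as $H$ and need not be connected. The isolated cycles, and the paths that correspond to kernel edges, are the *segments* of $H$. Every dicore contained in $H$ is a union of segments.

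A kernel with $\nu$ vertices and excess $r$ satisfies $3\nu\le2(\nu+r)$, that is, $\nu\le2r$. So there are finitely many kernels of each excess. A kernel is *cubic* if $\nu=2r$. It then has $r$ vertices of type $(1,2)$, $r$ vertices of type $(2,1)$, and $3r$ edges. The empty kernel is cubic. Automorphisms act on both vertices and edges, so exchanging two parallel edges is an automorphism.

The *random cubic kernel* $\mathbf K_r$ is obtained from $r$ vertices of each of these two types by matching their $3r$ outgoing half-edges uniformly with their $3r$ incoming ones. A group of order $(2^rr!)^2$ acts on the matchings by relabelling, with stabilisers $\mathrm{Aut}\,K$. Hence
$$\mathbb P(\mathbf K_r\cong K)=\frac{4^r\,r!^2}{(3r)!\,|\mathrm{Aut}\,K|}. \tag{2.1}$$

A *metric core* is a kernel with non-negative edge lengths, taken up to isomorphism, together with a non-increasing summable sequence of cycle lengths. A sequence of metric cores converges if the kernel is eventually constant, the edge lengths converge, and the cycle lengths converge in $\ell^1$. Let $\mathcal C^n_\mu$ be the metric core obtained from $C(D_n(p(\mu)))$ by giving each edge length $n^{-1/3}$.

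## 3. Symbolic method for the core

### 3.1. Digraphs with a given core

The *deformed exponential* is the entire function
$$\phi(z)=\sum_{j\ge0}e^{-j^2p/2}\frac{(-z)^j}{j!}.$$
Let $d_j(u)$ be the total weight of the acyclic multidigraphs on $[j]$, with an extra factor $u$ for each source. By symmetry one may mark sinks instead. Robinson's formula, in the form given in [DPRRW, Section 3.1], is
$$\sum_{j\ge0}d_j(u)\,e^{-j^2p/2}\frac{z^j}{j!}=\frac{\phi((1-u)z)}{\phi(z)}. \tag{3.1}$$

Among the vertices outside the core, let $V^-$ be the set of those that can reach the core. Let $V^+$ be the set of those that can be reached from it, and let $V^0$ be the rest. These three sets are disjoint by Lemma 2.2(a). Define
$$G_k(z;\alpha,\beta)=\frac{\phi(\alpha ze^{-kp})}{\phi(\alpha z)}\cdot\frac1{\phi(ze^{-kp})}\cdot\frac{\phi(\beta ze^{-kp})}{\phi(\beta z)} .$$
In particular, $G_k(z;1,1)=\phi(ze^{-kp})/\phi(z)^2$.

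**Theorem 3.1.** Let $C=C(D_n(p))$, and let $H$ be a dicore on a set $S\subseteq[n]$ of size $k$. Then
$$\mathbb E\big[\alpha^{|V^-|}\beta^{|V^+|};\,C=H\big]=w_p(H)\,e^{-(n^2+k^2)p/2}\,(n-k)!\,[z^{n-k}]\,G_k(z;\alpha,\beta).$$

*Proof.* Fix a partition $(V^-,V^0,V^+)$ of $[n]\setminus S$, with sizes $(i,j,l)$. A multidigraph $D$ has core $H$ and this partition if and only if the following conditions hold.

1. $D[S]=H$, and $D[V^-]$, $D[V^0]$, $D[V^+]$ are acyclic.
2. No edge joins $S$ and $V^0$. Edges between the blocks $V^-$, $S\cup V^0$, $V^+$ go forwards in this order.
3. Each sink of $D[V^-]$ has an edge to $S$, and each source of $D[V^+]$ has an edge from $S$.

These conditions are necessary by the definitions. Conversely, they force every cycle to lie in $S$ and prevent a walk that leaves $S$ from returning. They also make $V^-$ and $V^+$ exactly the sets of outside vertices that reach $S$ and that are reached from $S$.

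If condition 3 is ignored, the forward edges have total weight
$$e^{p(i(k+j+l)+(k+j)l)}=e^{p(n^2-i^2-(k+j)^2-l^2)/2}.$$
Condition 3 multiplies this by $u=1-e^{-kp}$ for each sink of $D[V^-]$ and each source of $D[V^+]$. Multiply by $e^{-n^2p}$ and sum over the partitions. The expectation becomes
$$w_p(H)e^{-(n^2+k^2)p/2}(n-k)!\sum_{i+j+l=n-k}
\frac{d_i(u)e^{-i^2p/2}\alpha^i}{i!}\,
\frac{d_j(1)e^{-j^2p/2}e^{-kpj}}{j!}\,
\frac{d_l(u)e^{-l^2p/2}\beta^l}{l!}.$$
By (3.1), the sum is $[z^{n-k}]G_k$. ∎

### 3.2. Enumeration of dicores

**Lemma 3.2.** Let $K$ be a kernel with $\nu$ vertices and excess $r$. Let $j_0$ and $(j_e)_{e\in E(K)}$ be non-negative integers with sum $k-\nu$. Consider the pairs formed by a dicore $H$ on $[k]$ and an isomorphism $K\to\ker H$ such that

- the segment of $e$ has $j_e$ interior vertices, for every edge $e$ of $K$;
- exactly $j_0$ vertices lie on isolated cycles.

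The total weight of these pairs is $k!\,p^{k+r}$.

Moreover, the total weight of all dicores of excess $r$ on $[k]$ is at most $k!\,p^k\,(p(k+1)^3)^r/r!$.

*Proof.* Put $m=k+r$. There are $k!/j_0!$ ways to label the vertices of the subdivided kernel. The isolated cycles form one of the $j_0!$ permutations of the remaining vertices. The edges can then be labelled in $m!$ ways, each of weight $p^m/m!$. This proves the first claim.

A dicore with labelled edges is a pair of surjections $[m]\to[k]$, giving the tails and the heads. The number of surjections is $m!\,[t^r]((e^t-1)/t)^k\le m!\,k^r/r!$. So the total weight is at most
$$p^m\,m!\,\frac{k^{2r}}{r!^2}=k!\,p^k\binom{k+r}{r}\frac{(pk^2)^r}{r!}.$$
Finally, $\binom{k+r}r\le(k+1)^r$. ∎

### 3.3. Summary of the exact results

Set
$$\Phi_n(k;\alpha,\beta)=n!\,p^k\,e^{-(n^2+k^2)p/2}\,[z^{n-k}]\,G_k(z;\alpha,\beta).$$

**Proposition 3.3.** For every kernel $K$ with $\nu$ vertices and excess $r$,
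$$\mathbb E\big[\alpha^{|V^-|}\beta^{|V^+|};\ |C|=k,\ \ker C\cong K\big]
=\frac{p^r}{|\mathrm{Aut}\,K|}\binom{k+r}{\nu+r}\,\Phi_n(k;\alpha,\beta). \tag{3.2}$$
Condition on this event and choose the isomorphism uniformly. Then $(j_0,(j_e))$ is uniform among the non-negative integer vectors with sum $k-\nu$. Given this vector, the isolated cycles are those of a uniform permutation of $j_0$ points. These data are independent of $(|V^-|,|V^+|)$.

*Proof.* Combine Theorem 3.1 with Lemma 3.2 and its proof. There are $\binom nk$ vertex sets and $\binom{k+r}{\nu+r}$ vectors. Each dicore is counted $|\mathrm{Aut}\,K|$ times. ∎

**Proposition 3.4.** The process $p\mapsto C(D_n(p))$ is Markov. At time $p$ it jumps from $H$ to $H'$ at rate
$$\frac{c(H',H)}{p}\cdot\frac{\mathbb P(C(D_n(p))=H')}{\mathbb P(C(D_n(p))=H)},$$
where $c(H',H)$ is the number of edges $e$ of $H'$ with $C(H'-e)=H$.

*Proof.* Given the process from time $p$ onwards, the arrival times of the edges of $D_n(p)$ are independent and uniform on $[0,p]$. So in reversed time each edge disappears at rate $1/p$. By Lemma 2.2(b), the reversed core process is Markov, with rate $c(H',H)/p$ from $H'$ to $H$. The Markov property is preserved by time reversal, and Bayes' formula gives the forward rate. ∎

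Theorem 3.1 makes these rates explicit for every $n$ and $p$.

## 4. Analysis of the contour integral

### 4.1. The deformed exponential and the Airy function

Write
$$A(\tau)=\mathrm{Ai}(2^{1/3}\tau),\qquad z_\tau=\frac{e^{-\tau p^{2/3}}}{ep},\qquad
c_p=\sqrt{2\pi}\,2^{1/3}p^{-1/6}e^{-1/(2p)} .$$
We use three published facts.

**(F1)** As $p\to0$, uniformly for $\tau$ in compact subsets of $\mathbb C$,
$$\phi(z_\tau)=c_p\,e^{\tau p^{-1/3}}\big(A(\tau)+o(1)\big).$$
This is part (c) of the main lemma of [DPRRW, Section 4.2]. The parameter used there is $(1-epz)p^{-2/3}=\tau+O(p^{2/3})$, which changes the exponent by $o(1)$.

**(F2)** We have $\phi(z)=\prod_j(1-z/\varrho_j)$ with $0<\varrho_1<\varrho_2<\cdots$. For fixed $j$,
$$ep\,\varrho_j=1+2^{-1/3}|a_j|\,p^{2/3}+O(p),$$
where $a_j<0$ is the $j$-th zero of $\mathrm{Ai}$. See [DPRRW, Section 4.3]. The reality of the zeros goes back to Laguerre, and the product formula holds because $\phi$ has order zero.

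**(F3)** Consider a Brownian motion with drift $t$ at time $t$, reflected at $0$ and started at time $-\infty$. Its density at time $\mu$ is
$$Q(x,\mu)=\frac{2^{2/3}e^{\mu x}}{2\pi i}\int_{-i\infty}^{i\infty}e^{\mu\tau-\mu^3/6}\,\frac{A(\tau+x)}{A(\tau)^2}\,d\tau,\qquad x\ge0 .$$
This is [Kne00, (3.8)]; see also [DPRRW, Section 9].

By Skorokhod's formula, the position in (F3) is $\sup_{s\le\mu}\big(W_\mu-W_s+(\mu^2-s^2)/2\big)$. Substituting $s=\mu-t$ shows that $Q(\cdot,\mu)$ is the density of $R_\mu$.

### 4.2. Coefficient extraction

For $x,a,b\ge0$, define
$$\Phi_{a,b}(x,\mu)=\frac{2^{-1/3}}{2\pi i}\int_{-i\infty}^{i\infty}e^{\mu\tau-\mu^3/6}\,
\frac{A(\tau+a+x)\,A(\tau+b+x)}{A(\tau+a)\,A(\tau+b)\,A(\tau+x)}\,d\tau .$$
By (F3),
$$\Phi(x,\mu):=\Phi_{0,0}(x,\mu)=\tfrac12\,e^{-\mu x}\,Q(x,\mu). \tag{4.1}$$

**Lemma 4.1.** Let $p=p(\mu)$, with $\mu$ fixed. The function $\Phi_{a,b}(x,\mu)$ is continuous in $(x,a,b)$. Uniformly for bounded $a,b\ge0$ and bounded $x=kn^{-1/3}$,
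$$n^{1/3}\,\Phi_n\big(k;e^{-ap^{2/3}},e^{-bp^{2/3}}\big)=\Phi_{a,b}(x,\mu)+o(1).$$

*Proof.* It suffices to consider sequences along which $a$, $b$ and $x$ converge. Put $\xi=kp^{1/3}=x+o(1)$, so that $z_\tau e^{-kp}=z_{\tau+\xi}$. With $\alpha=e^{-ap^{2/3}}$ and $\beta=e^{-bp^{2/3}}$, define
$$\Gamma_n(\tau)=c_p\,e^{-k+\tau p^{-1/3}}\,G_k(z_\tau;\alpha,\beta).$$
By (F2), $z_0<\varrho_1$ for large $n$. Cauchy's formula on the circle $|z|=z_0$ gives
$$\Phi_n=\frac{n!\,(ep)^n\,e^{-(n^2+k^2)p/2}\,p^{2/3}}{c_p}\cdot\frac1{2\pi i}
\int_{-i\pi p^{-2/3}}^{i\pi p^{-2/3}}\Gamma_n(\tau)\,e^{\tau p^{-1/3}(np-1-kp)}\,d\tau . \tag{4.2}$$

*The prefactor.* For $\lambda=np$ we have $n\big(\log\lambda-\lambda/2+1/(2\lambda)\big)\to-\mu^3/6$. Also $k^2p\to0$. By Stirling's formula, the prefactor in (4.2) is asymptotic to $2^{-1/3}n^{-1/3}e^{-\mu^3/6}$.

*The pointwise limit.* We have $p^{-1/3}(np-1-kp)\to\mu$. The function $A$ has no zero with $\operatorname{Re}\tau\ge0$. So (F1) shows that $\Gamma_n(\tau)$ converges to the quotient of Airy functions in the definition of $\Phi_{a,b}$.

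*The tails.* Let $\tau=is$ and $\theta=sp^{2/3}\in[-\pi,\pi]$. By (3.1), the first and third factors of $G_k$ have non-negative coefficients. Their moduli on the circle are therefore largest at $s=0$.

For the middle factor, put $t_j=z_\xi/\varrho_j\in(0,1)$. By (F2),
$$\left|\frac{\phi(z_\xi)}{\phi(z_{\xi+is})}\right|=\prod_{j\ge1}\left(1+\frac{4t_j\sin^2(\theta/2)}{(1-t_j)^2}\right)^{-1/2}.$$
Keep only the factors $j=1,2$, for which $1-t_j=O(p^{2/3})$. This gives $|\Gamma_n(is)|\le\Gamma_n(0)/(1+cs^2)$ for a constant $c>0$.

Dominated convergence now applies to (4.2). The same bound holds for the limiting integrand, which proves the continuity. ∎

## 5. Asymptotics inside the critical window

### 5.1. Tightness

**Lemma 5.1.** For fixed $\mu$ and $p=p(\mu)$, we have $\mathbb E|C|=O(n^{1/3})$, and the excess of $C$ is tight.

*Proof.* Let $T=\lceil n^{1/3}\rceil$ and $\lambda=np$. Then $\lambda^{\pm t}=O(1)$ for $t\le2T$.

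Let $\pi_t$ be the probability that a given vertex $v$ starts a path with $t$ edges. Let $Z$ be the number of vertices that start a path with $t-1$ edges in $D_n(p)-v$. By Jensen's inequality,
$$\pi_t=\mathbb E\big[1-e^{-pZ}\big]\le1-e^{-\lambda\pi_{t-1}}\le\frac{\lambda\pi_{t-1}}{1+\lambda\pi_{t-1}/2}.$$
Hence $1/\pi_t\ge1/(\lambda\pi_{t-1})+1/2$, and so $\pi_T=O(1/T)$.

A walk with $T$ edges is either a path, or starts with a path followed by an edge back into that path. The second case has probability at most $\sum_{j\le T}jn^{j-1}p^j=O(T^2/n)$. So $v$ starts a walk with $T$ edges with probability $O(n^{-1/3})$. The same bound holds for walks ending at $v$.

A core vertex $v$ has both kinds of walk. If the two walks use a common ordered pair, then $v$ lies on a cycle of length at most $2T$, which has probability $O(T/n)$. Otherwise the two events occur disjointly, and the inequality of van den Berg and Kesten [BK85] gives probability $O(n^{-2/3})$. This proves the first claim.

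The dicores of excess $0$ on $[k]$ have total weight $k!\,p^k$. By Theorem 3.1 and Lemma 3.2, the conditional probability of excess $r$, given $|C|=k$, is at most $(p(k+1)^3)^r/r!$. This proves the second claim. ∎

### 5.2. The limit law

Recall that $I_0(x^{3/2})=\sum_{r\ge0}x^{3r}/(4^rr!^2)$.

**Theorem 5.2.** Let $\mu\in\mathbb R$ and $p=p(\mu)$.

(a) Let $K$ be a cubic kernel of excess $r$. Uniformly for bounded $x=kn^{-1/3}$,
$$n^{1/3}\,\mathbb P\big(|C|=k,\ \ker C\cong K\big)=\frac{x^{3r}e^{-\mu x}\,Q(x,\mu)}{2\,(3r)!\,|\mathrm{Aut}\,K|}+o(1).$$

(b) The metric core $\mathcal C^n_\mu$ converges in distribution to the metric core $\mathcal C_\mu$ constructed as follows.

1. Choose $X$ with the probability density $\frac12e^{-\mu x}I_0(x^{3/2})\,Q(x,\mu)$ on $[0,\infty)$.
2. Choose $r\ge0$ with probability proportional to $X^{3r}/(4^rr!^2)$.
3. Take the random cubic kernel $\mathbf K_r$.
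4. Cut $[0,X]$ at $3r$ independent uniform points. Use the first $3r$ pieces as the edge lengths.
5. Split the last piece into cycles according to the Poisson–Dirichlet law with parameter 1.

(c) Jointly with (b), $n^{-2/3}(|V^-|,|V^+|)$ converges to a pair $(M^-,M^+)$ satisfying
$$\mathbb E\big[e^{-aM^--bM^+}\mid\mathcal C_\mu\big]=\Phi_{a,b}(X,\mu)/\Phi(X,\mu).$$

*Proof.* For bounded $x$ and cubic $K$, we have $p^r\binom{k+r}{3r}=x^{3r}/(3r)!+o(1)$. So (a) follows from (3.2), (4.1) and Lemma 4.1.

If $K$ is not cubic, then $\nu+r<3r$ and $p^r\binom{k+r}{\nu+r}=O(n^{-1/3})$. There are finitely many kernels of each excess, so Lemma 5.1 shows that the kernel is cubic with high probability.

Now sum (a) over $k$ as a Riemann sum. By Lemma 5.1 no mass escapes to infinity. Hence $(n^{-1/3}|C|,\ker C)$ converges in distribution, and the densities in (a) have total mass one. By (2.1), they can be written as
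$$\Phi(x,\mu)\cdot\frac{x^{3r}}{4^rr!^2}\cdot\mathbb P(\mathbf K_r\cong K).$$
This gives steps 1–3.

A uniform vector of $3r+1$ non-negative integers with a large given sum converges, after rescaling, to the uniform law on the simplex. The ordered cycle lengths of a uniform permutation converge, after rescaling, to the Poisson–Dirichlet law in $\ell^1$ [ABT03]. So Proposition 3.3 gives steps 4 and 5.

For (c), repeat the summation with general $a,b\ge0$. The limit $\Phi_{a,b}$ is at most $\Phi$ and tends to $\Phi$ as $a,b\to0$. The continuity theorem for Laplace transforms completes the proof. ∎

The strong components that have an edge are the isolated cycles and the subdivisions of those strong components of the kernel that have an edge. So Theorem 5.2 gives the joint limit of all their sizes in $\ell^1$, of their shapes, and of the reachability order between them.

**Corollary 5.3.** Formula (1.1) holds, and it may be summed over any family of cubic kernels. In particular,
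$$\mathbb P(\text{the core has excess }r)\to\frac{\mathbb E[R_\mu^{3r}e^{-\mu R_\mu}]}{2\cdot4^r\,r!^2},
\qquad\text{and}\qquad
\mathbb E\big[e^{-\mu R_\mu}I_0(R_\mu^{3/2})\big]=2 .$$
At $p=1/n$, the probability that no walk meets two different cycles tends to $1/2$. Given this event, the number of vertices on cycles, divided by $n^{1/3}$, converges in distribution to $R_0$.

*Proof.* Integrate the densities in Theorem 5.2 over $x$. No walk meets two different cycles if and only if the core is a disjoint union of cycles, that is, has excess $0$. ∎

As a check, take the unique strongly connected cubic kernel of excess 1, which has two automorphisms. As $\mu\to-\infty$, the variable $2|\mu|R_\mu$ converges to a standard exponential variable and is stochastically dominated by it. So the right side of (1.1) is asymptotic to $1/(2|\mu|^3)$, in agreement with the bicyclic probability found in [DPRRW].

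**Corollary 5.4.** Let $L_1$ be the length of the largest strong component of $\mathcal C_\mu$. As $x\to\infty$,
$$\log\mathbb P(L_1>x)\sim-\big(\sqrt{32/27}-1\big)x^{3/2}.$$

*Proof.* Let $\kappa=\sqrt{32/27}$ and $t_0=\sqrt{2x/3}$. Since $t^2/2\ge t_0t-t_0^2/2$, for large $x$ we have
$$\mathbb P(R_\mu>x)\le\exp\big(-2(t_0-\mu)(x-t_0^2/2)\big)=\exp\big(-(\kappa+o(1))x^{3/2}\big).$$
Considering only the time $t_0$ gives a matching lower bound. Since $\log I_0(y)\sim y$, step 1 of Theorem 5.2 yields $\log\mathbb P(X>x)\sim-(\kappa-1)x^{3/2}$.

Clearly $L_1\le X$. For large $X$, the excess $r$ is of order $X^{3/2}$ with high probability, so the last piece in step 4 tends to $0$ in probability. Finally, $\mathbf K_r$ is strongly connected with probability tending to $1/9$. This is the case of slowly growing excess in the enumeration of [PW13]. So $\mathbb P(L_1>X-1\mid X)\ge1/10$ for large $X$. ∎

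## 6. Asymptotics of the multidigraph process

### 6.1. The limit process

The process is easiest to describe backwards. The idea of reversing a coalescent into a cutting procedure is borrowed from Aldous and Pitman [AP98].

In the *cutting process* on a metric core, each kernel edge and each isolated cycle is deleted at a rate equal to its length. After each deletion we take the core of what remains and suppress the vertices of type $(1,1)$, adding up lengths. The total rate is finite.

**Theorem 6.1.** The process $(\mathcal C^n_\mu)_{\mu\in\mathbb R}$ converges in distribution, in the Skorokhod topology on compact intervals, to a Markov process $(\mathcal C_\mu)_{\mu\in\mathbb R}$. Its marginals are given by Theorem 5.2, and its time reversal is the cutting process.

*Proof.* Fix $\mu_0<\mu_1$. By Theorem 5.2 and Skorokhod's representation, we may assume that $\mathcal C^n_{\mu_1}\to\mathcal C_{\mu_1}$ almost surely.

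Call a segment of the core at time $p(\mu_1)$ *complete* once all its edges have arrived. By Lemma 2.2(b), the core at an earlier time is the core of the union of the complete segments. Given $D_n(p(\mu_1))$, the completion times are independent. A segment with $(x+o(1))n^{1/3}$ edges is complete at time $p(\mu)$ with probability
$$\big(p(\mu)/p(\mu_1)\big)^{(x+o(1))n^{1/3}}\to e^{-(\mu_1-\mu)x}.$$

The lengths converge in $\ell^1$. So, with probability arbitrarily close to one, all segments outside a fixed finite list are complete at time $p(\mu_0)$. The completion times of the listed segments converge to distinct limits. For each set of deleted segments, the resulting metric core depends continuously on the lengths. This proves convergence on $[\mu_0,\mu_1]$.

By the lack of memory of the exponential law, the reversed limit is the cutting process. The limits on different intervals are consistent, and time reversal preserves the Markov property. ∎

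The excess of $\mathcal C_\mu$ is $0$ for all sufficiently negative $\mu$, because every kernel edge is eventually cut. It tends to infinity as $\mu\to+\infty$, by Corollary 5.3.

### 6.2. The chain of excesses

Let $0=\mathbf r_0<\mathbf r_1<\cdots$ be the successive values of the excess of $C(D_n(p))$. In the undirected process the excess rises by one at a time. Here a single edge can raise it by any amount.

For $s<r$, let $q(r,s)$ be the probability that the core of $\mathbf K_r-e$ has excess $s$, where $e$ is a uniformly chosen edge. Put $h_0=1$ and, for $r\ge1$,
$$h_r=\frac{3r}{3r+1}\cdot\frac1{2\cdot4^r\,r!^2}\int_{-\infty}^{\infty}\mathbb E\big[R_\mu^{3r+1}e^{-\mu R_\mu}\big]\,d\mu .$$

**Lemma 6.2.** Fix $r\ge1$. The probability that the excess ever equals $r$ tends to $h_r$.

On this event, consider the kernel of excess $r$ together with the order in which its edges were completed. This pair converges in distribution to $\mathbf K_r$ with a uniformly random order on its edges. It is asymptotically independent of all later values of the excess.

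*Proof.* By Theorem 6.1 and the remark following it, the probability converges to the corresponding probability for the limit process. In reversed time the excess leaves the value $r$ at most once. It does so at a rate equal to the total length of the kernel edges. Given $X$ and $r$, this length has mean $3rX/(3r+1)$. Integrating the expected rate over $\mu$ gives $h_r$.

Now list the edges $e_1,e_2,\dots$ in order of arrival, and let $t$ be the last index at which the excess equals $r$. Let $S$ be the vertex set of the core at that moment, and let $J\subseteq[t]$ be the set of indices of its edges. Condition on $t$, $S$, $J$ and all $e_i$ with $i\notin J$.

Replace $(e_i)_{i\in J}$ by any other sequence forming a dicore on $S$. By Lemma 2.2(c), the vertex sets of the cores from index $t$ onwards do not change. Cores are induced subdigraphs, so their excesses do not change either. Hence $t$, $S$ and $J$ stay the same.

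The conditioning therefore determines all later excesses, and leaves $(e_i)_{i\in J}$ uniform among the edge-labelled dicores of excess $r$ on $S$. By Lemma 3.2, the segment lengths are exchangeable, so the completion order is uniform. The conditional probability of a kernel $K$ with $\nu$ vertices is proportional to $\binom{|S|+r}{\nu+r}/|\mathrm{Aut}\,K|$. Theorem 6.1 implies that $|S|\to\infty$ in probability, so this law converges to (2.1). ∎

**Theorem 6.3.** For all integers $0=r_0<r_1<\dots<r_j$,
$$\mathbb P(\mathbf r_1=r_1,\dots,\mathbf r_j=r_j)\to h_{r_j}\prod_{i=1}^jq(r_i,r_{i-1}).$$
Thus the successive excesses converge to a Markov chain, which moves from $s$ to $r$ with probability $h_r\,q(r,s)/h_s$.

*Proof.* The value preceding $r$ is the excess of the core obtained by deleting the last completed edge from the kernel. By Lemma 6.2, given that $r$ is visited, this value asymptotically has law $q(r,\cdot)$ and is independent of the later values. Apply this successively to $r_j,r_{j-1},\dots,r_1$. The limits sum to one because each $\mathbf r_j$ is tight, by Theorem 6.1. ∎

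**Remark 6.4.** The rational numbers $q(r,s)$ can be computed with an urn. Cutting $e$ in the middle creates a source and a sink of degree one. The matching of half-edges is then uniform, subject to not joining these two.

While a source remains, reveal its partner. Suppose there are $i$ vertices of type $(1,2)$, $j$ vertices of type $(2,1)$, and $b$ sinks, counting $b=0$ at the first step. The three kinds of partner have odds $i:2j:b$.

- A vertex of type $(1,2)$ is replaced by two sources.
- A vertex of type $(2,1)$ is suppressed.
- A sink is removed.

The revealed source is removed in each case. When no source is left, treat the sinks symmetrically.

This gives $q(1,0)=1$, $q(2,1)=19/30$ and $q(2,0)=11/30$. As $r\to\infty$, the two phases become independent binary branching processes with branching probability $1/3$. Hence
$$q(r,r-j)\to\frac2{j+1}\binom{2j}j\Big(\frac29\Big)^j,$$
which is a probability law with mean 3.

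### 6.3. Beyond the critical window

We now show that no second complex component appears after the window. We cut time into geometrically growing intervals, as Łuczak [Łu90b] did for graphs.

A *bicycle* is a strongly connected multidigraph of excess 1. Every complex strong component contains one. By Lemma 3.2, the expected number of bicycles with $k$ vertices in $D_N(p)$ is at most $k^2N^kp^{k+1}$. Consequently,
$$Np\le1-\gamma\quad\Longrightarrow\quad\mathbb P\big(D_N(p)\text{ is not elementary}\big)\le2p\gamma^{-3}. \tag{6.1}$$

Let $F(S)$ be the set of vertices reachable from $S$ in $D_n(p)$, including $S$ itself. Let $\mathcal E(p,s)$ be the event that $D_n(p)$ has a complex strong component $\Sigma$ with $|F(\Sigma)|<s$.

**Lemma 6.5.** Suppose that $p<p'$ and $(n-s)p'\le1-\gamma$, and put $\eta=2p'\gamma^{-3}$. Consider the event that $D_n(p)$ is not elementary and that two complex strong components coexist at some time in $[p,p']$. Its probability is at most $2\,\mathbb P(\mathcal E(p,s))+4\eta$.

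*Proof.* We may assume that $\eta\le1/2$. Call a set $U$ *good* if $|U|\ge s$ and the following hold in $D_n(p)$:

- no edge leaves $U$;
- $U$ contains exactly one complex strong component;
- all of $U$ is reachable from that component.

This event depends only on the edges with tail in $U$. It is therefore independent of the process induced on the complement $U^c$.

If $U$ is good and $D_n(p)[U^c]$ is elementary, then $D_n(p)$ has a unique complex component $\Sigma$, and $U=F(\Sigma)$. So this happens for at most one $U$. By (6.1), $(1-\eta)\sum_U\mathbb P(U\text{ is good})\le1$. Applying (6.1) again, the probability that $D_n(p')[U^c]$ is not elementary for some good $U$ is at most $2\eta$.

Exclude this event, the event $\mathcal E(p,s)$, and their analogues with all edges reversed. If $D_n(p)$ is not elementary, choose a complex component $\Sigma$ from which no other is reachable. Then $F(\Sigma)$ is good. Hence $\Sigma$ is the only complex component at time $p$, and every complex component at a time in $[p,p']$ meets $F(\Sigma)$.

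By the reversed argument, every such component also contains a vertex that reaches $\Sigma$. It therefore contains $\Sigma$, and so it is unique. ∎

**Proposition 6.6.** There is a constant $B$ with the following property. For $\mu\ge1$, consider the event that $D_n(p(\mu))$ is not elementary and that two complex strong components coexist at some time $p\ge p(\mu)$. Its probability is at most $B\mu^{-3}+o(1)$.

*Proof.* Write $\lambda=np=1+\varepsilon$. We use two standard facts about exploring $F(S)$ one vertex at a time, as in [Kar90].

First, as long as at most $u$ vertices have been found, the exploration dominates a branching process with offspring law $\mathrm{Bin}(n-\lfloor u\rfloor,1-e^{-p})$. Let $\zeta$ be its extinction probability. Then $\mathbb P(|F(S)|\le u)\le\zeta^{|S|}$. The set $F(S)$ is independent of the edges inside $S$. Summing over bicycles, we get
$$\mathbb P\big(\text{some complex component has }|F(\Sigma)|\le u\big)\le p\sum_kk^2(\lambda\zeta)^k. \tag{6.2}$$

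Second, $|F(v)|$ has the law of $\min\{t\in\mathbb N:Y_t<t\}$. Here $Y_t$ counts how many of $n-1$ independent exponential variables of rate $p$ are at most $t$.

**First range: $\mu n^{-1/3}\le\varepsilon\le\varepsilon_0$,** where $\varepsilon_0$ is a small absolute constant. Put $\omega=\varepsilon^3n\ge1$. Take $s=\frac32\varepsilon n$ and $np'=1+\frac54\varepsilon$. Lemma 6.5 applies with $\gamma=\varepsilon/4$, so $\eta=O(1/\omega)$. We show that $\mathbb P(\mathcal E(p,s))=O(1/\omega)$ by splitting into three cases.

(i) *$|F(\Sigma)|\le\varepsilon n/4$.* With $u=\varepsilon n/4$, the offspring mean is $1+\frac34\varepsilon+O(\varepsilon^2)$. So $\zeta=1-\frac32\varepsilon+O(\varepsilon^2)$ and $\lambda\zeta\le1-\varepsilon/4$. The bound (6.2) is then $O(1/\omega)$.

(ii) *$|\Sigma|\le1/\varepsilon$.* This has probability at most $p\sum_{k\le1/\varepsilon}k^2\lambda^k=O(1/\omega)$.

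(iii) In the remaining case, at least $1/\varepsilon$ vertices $v$ lie on a cycle and satisfy $|F(v)|\in\Lambda:=(\varepsilon n/4,\,s)$.

The event $|F(v)|>\varepsilon n/4$ is decreasing in the exponential variables. The event that $Y_t<t$ for some $t\in\Lambda$ is increasing in them. By Harris' inequality,
$$\mathbb P(|F(v)|\in\Lambda)\le\mathbb P(|F(v)|>\varepsilon n/4)\;\mathbb P(\exists t\in\Lambda:\ Y_t<t).$$

A Poisson$(\lambda)$ branching process survives with probability $O(\varepsilon)$. Its expected size on the event of extinction is $O(1/\varepsilon)$. So the first factor is $O(\varepsilon+1/(\varepsilon^2n))=O(\varepsilon)$.

For $t\in\Lambda$ we have $\mathbb EY_t-t\ge\varepsilon t/8\ge\varepsilon^2n/32$. The process $e^{pt}(\mathbb EY_t-Y_t)$ is a martingale, and its fourth moment at $t=s$ is $O((\varepsilon n)^2)$. By Doob's inequality, the second factor is $O(\omega^{-2})$.

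The set $F(v)$ is independent of the edges with head $v$. So, given $F(v)$ with $|F(v)|<s$, the vertex $v$ lies on a cycle with probability at most $ps=O(\varepsilon)$. By Markov's inequality, case (iii) has probability at most
$$\varepsilon\cdot n\cdot O(\varepsilon)\cdot O(\varepsilon\omega^{-2})=O(1/\omega).$$

Now apply Lemma 6.5 with $\varepsilon=(5/4)^j\mu n^{-1/3}$ for all $j\ge0$ such that $\varepsilon\le\varepsilon_0$. A digraph that is not elementary stays so as edges are added. The bounds sum to $O(\mu^{-3})$.

**Second range: $1+\varepsilon_0\le\lambda\le2\log n$.** Let $\rho\in(0,1)$ solve $\rho=1-e^{-\lambda\rho}$. There is a constant $\gamma>0$ such that $\lambda(1-\rho)\le1-3\gamma$ throughout this range. Take $s=\rho n-n^{2/3}$ and $p'=(1+\gamma)p$. For large $n$, Lemma 6.5 applies with $\eta=O(\log n/n)$.

The function $g(y)=1-e^{-\lambda y}-y$ is concave and vanishes at $0$ and $\rho$. Moreover, $g(\rho/2)$ is bounded away from zero. So, for a constant $c>0$ and all $t\le s$,
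$$\mathbb EY_t-t\ge c\min(t,n^{2/3})-1 .$$
By Chernoff's bound, the probability that some vertex has $\log^2n\le|F(v)|<s$ is $O(1/n)$.

For $u=\log^2n$ we have $\lambda\zeta=\lambda(1-\rho)+o(1)\le1-2\gamma$. So (6.2) gives $\mathbb P(\mathcal E(p,s))=O(\log n/n)$. The range is covered by $O(\log\log n)$ intervals, whose total contribution is $o(1)$.

Finally, at $\lambda=2\log n$ the digraph is strongly connected with high probability, and it then remains so. ∎

### 6.4. How many complex components are born

A *birth* is the arrival of an edge that creates a complex strong component containing no earlier one. Let $N_n$ be the total number of births during the whole process. Then $N_n=1$ if and only if two complex components never coexist.

Insert the edges of $\mathbf K_r$ one at a time in a uniformly random order. Let $b_j(r)$ be the probability that the last edge causes the $j$-th birth. This is a rational number.

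**Theorem 6.7.** The variable $N_n$ converges in distribution to a finite variable $N\ge1$, and
$$\mathbb P(N\ge j)=\sum_{r\ge1}h_r\,b_j(r)>0\qquad\text{for every }j\ge1 .$$
In particular, the probability that the process never has two complex strong components tends to
$$1-\sum_{r\ge2}h_r\,b_2(r),$$
and this number lies strictly between $0$ and $1$.

*Proof.* The births up to a given time are determined by the current kernel and the completion order of its edges. Each birth increases the excess of the core. By Lemma 6.2, the probability that the $j$-th birth brings the excess to exactly $r$ tends to $h_rb_j(r)$.

A birth after time $p(\mu)$ requires either that $D_n(p(\mu))$ is elementary, or the event of Proposition 6.6. The limiting probability of being elementary tends to $0$ as $\mu\to\infty$ [ŁS09]. Hence
$$\lim_{\mu\to\infty}\ \limsup_{n\to\infty}\ \mathbb P\big(\text{some birth occurs after time }p(\mu)\big)=0 .$$
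Together with Lemma 5.1, this shows that the excess at the last birth is tight. So $N_n$ is tight, and we may sum over $r$ to get the series. By Theorem 6.1, $N$ is the number of births in the limit process.

By (1.1), the kernel has $j$ complex strong components with positive probability. Hence $\mathbb P(N\ge j)>0$.

It remains to show that $\mathbb P(N=1)>0$. Take $\mu$ large. By Proposition 6.6, with positive probability $\mathcal C_\mu$ has exactly one complex strong component and no birth occurs later. Given $\mathcal C_\mu$ and the future, the past is the cutting process. So every completion order of the kernel edges has positive conditional probability. Choose an order that first builds the complex component ear by ear. This order produces exactly one birth. ∎

## 7. Asymptotics of simple digraphs

**Corollary 7.1.** Theorem 5.2(b), Corollaries 5.3 and 5.4, and Theorems 6.1, 6.3 and 6.7 hold, with the same limits, for the random digraph process without loops or multiple edges. Time may be measured by the edge probability $p(\mu)$ or by the number of edges $\lfloor n+\mu n^{2/3}\rfloor$.

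*Proof.* Delete the loops of $D_n(p)$ and merge its parallel edges. This gives the simple process, with edge probability $1-e^{-p}=p+O(p^2)$.

Fix $\mu_1$. By Theorem 5.2, with high probability every kernel edge at time $p(\mu_1)$ corresponds to a path with at least two edges. Then the core has no parallel edges, and each loop is an isolated cycle. So up to that time, the cores of the two processes differ only by isolated loops. The number of loops is tight.

The proof of Proposition 6.6 applies to the simple process. Simplification preserves reachability and the independence between pairs of vertices, and it creates no bicycle.

Finally, the number of edges at time $p(\mu)$ is $n+\mu n^{2/3}+O_{\mathbb P}(\sqrt n)$, uniformly for bounded $\mu$. The limit process has no fixed jump time, so this change of time does not affect the limit. ∎

## 8. Discussion and open problems

Theorem 5.2 explains the appearance of Knessl's density in [DPRRW]. A digraph is acyclic when its core is empty, so the identity noticed there is the case $x=0$ of (4.1). The values $x>0$ describe the digraphs with cycles.

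Our identification goes through the Airy integral (F3). It would be interesting to construct the core directly from a Brownian path. Such a construction should also explain the identity $\mathbb E[e^{-\mu R_\mu}I_0(R_\mu^{3/2})]=2$.

For graphs, the excess takes every integer value, and the constant $5\pi/18$ comes from an infinite product. For digraphs the excess skips values, and Theorem 6.7 involves the integrals $h_r$. We do not know whether that series has a closed form.

Finally, Theorem 3.1 uses the full symmetry of the complete digraph. We expect the process $(\mathcal C_\mu)$ to describe critical directed percolation on the hypercube and on high-dimensional tori as well. Proving this would require an approximate version of the factorisation.
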